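\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[CMC Hypersurfaces with Nonnegative Ricci Curvature]
{Hypersurfaces of $\mathbb{S}^4$ with Constant Mean Curvature and Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete hypersurface of the unit sphere $\mathbb{S}^4$ with constant mean curvature and nonnegative Ricci curvature is a round sphere or a Clifford product. Thus, in dimension three, sectional curvature can be replaced by Ricci curvature in the 1969 theorem of Nomizu and Smyth. The reason is intrinsic: on a closed three-manifold with nonnegative Ricci curvature, every Codazzi tensor with constant trace is parallel. This last statement fails in every higher dimension. For closed hypersurfaces with distinct principal curvatures, nonnegative scalar curvature already forces the hypersurface to be isoparametric.
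\end{abstract}

\maketitle

\section{Introduction}

In 1969, Nomizu and Smyth \cite{NS} extended the formula of Simons \cite{Sim} to hypersurfaces with constant mean curvature and deduced the following classification. Manifolds in this paper are connected, and hypersurfaces are immersed.

\vspace{2mm}
\noindent
\textbf{Nomizu-Smyth theorem.}
\textit{A closed hypersurface of $\mathbb{S}^{n+1}$ with constant mean curvature and nonnegative sectional curvature is a round sphere or a Clifford product $\mathbb{S}^{k}(r)\times\mathbb{S}^{n-k}(\sqrt{1-r^2})$.}
\vspace{2mm}

A symmetric $2$-tensor is called a Codazzi tensor if its covariant derivative is totally symmetric. The second fundamental form of a hypersurface in a sphere is an example, and the theorem above has an intrinsic counterpart from the same year (\cite{BE}, see also \cite[Chapter 16]{Besse}).

\vspace{2mm}
\noindent
\textbf{Berger-Ebin theorem.}
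\textit{On a closed Riemannian manifold with nonnegative sectional curvature, every Codazzi tensor with constant trace is parallel.}
\vspace{2mm}

Rigidity under a bound on the Ricci curvature has been studied since the work of Ejiri \cite{Ejiri}, who classified closed simply connected minimal submanifolds of spheres with $n\geqslant4$ and $\Ric\geqslant n-2$. Further results are in Hasanis-Vlachos \cite{HV}. For minimal hypersurfaces of $\mathbb{S}^4$, the Simons inequality shows that $\Ric\geqslant\frac12$ singles out the equator. The minimal Clifford product, however, has Ricci eigenvalues $0,\frac32,\frac32$. In 1995, H.~Li characterized it by a two-sided bound.

\vspace{2mm}
\noindent
\textbf{Theorem (\cite{Li}).}
\textit{A closed minimal hypersurface of $\mathbb{S}^4$ with $0\leqslant\Ric\leqslant\frac32$ is the Clifford product $\mathbb{S}^1\big(\sqrt{1/3}\big)\times\mathbb{S}^2\big(\sqrt{2/3}\big)$.}
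\vspace{2mm}

These results leave the following problem. To our knowledge it has not been answered, even for minimal hypersurfaces.

\vspace{2mm}
\noindent
\textbf{Problem.}
\textit{In dimension three, do the Nomizu-Smyth and Berger-Ebin theorems hold under the sole curvature assumption $\Ric\geqslant0$? In particular, is the equator the only closed minimal hypersurface of $\mathbb{S}^4$ with positive Ricci curvature?}
\vspace{2mm}

The classical proof does not apply. If the trace-free part of the tensor has eigenvalues $1,0,-1$, the curvature term in the Simons formula is $2\Ric_{11}-\Ric_{22}+2\Ric_{33}$, which can be negative when $\Ric>0$.

Our method comes from work on the Chern conjecture. In \cite{GTYZ}, Ge-Tan-Yan-Zhang studied minimal Willmore hypersurfaces with constant scalar curvature. They used two independent linear relations between the gradient terms $A$ and $B$ defined in Section \ref{pre}. One comes from $\Delta\tr h^4$, and the other from comparing the Hessians of $\tr h^2$ and $\tr h^3$. They then combined the two so that the gradient terms have a sign. The second relation goes back to Peng-Terng \cite{PT}, and related vector fields appear in \cite{GJL}. The exact second gap for constant $\tr h^2$ and $\tr h^3$ has since been obtained in \cite{GTYZ2,Guan}.

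We apply this idea to an arbitrary trace-free Codazzi tensor, with no constancy assumption and without the Gauss equation. The new observation is that, in dimension three, one combination of the two relations has a positive gradient term and a curvature term that is a sum of Ricci curvatures with nonnegative coefficients. This solves the problem.

\begin{thm}\label{main}
Let $M^3$ be a complete hypersurface of $\mathbb{S}^4$ with constant mean curvature and nonnegative Ricci curvature. Then its image is a round sphere or a Clifford product $\mathbb{S}^1(r)\times\mathbb{S}^2(\sqrt{1-r^2})$, $0<r<1$. In particular, a complete minimal hypersurface of $\mathbb{S}^4$ with positive Ricci curvature is an equator.
\end{thm}

\begin{rem}
The lower bound $0$ is optimal. The complete rotational minimal hypersurfaces of Otsuki \cite{Otsuki} include non-isoparametric ones whose principal curvatures are uniformly close to those of the Clifford product, so they satisfy $\Ric\geqslant-\delta$ for any prescribed $\delta>0$. The hypotheses of the results above compare as follows, where $H$ is the mean curvature and $K$ the sectional curvature.
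\begin{table}[H]\centering
\begin{tabular}{llll}
\hline
 & $H$ & \textup{Curvature} & $M^3$\\
\hline
\textup{Simons \cite{Sim}} & $0$ & $\Ric\geqslant1/2$ & \textup{closed}\\
\textup{Nomizu-Smyth \cite{NS}} & \textup{constant} & $K\geqslant0$ & \textup{closed}\\
\textup{Li \cite{Li}} & $0$ & $0\leqslant\Ric\leqslant3/2$ & \textup{closed}\\
\textup{Theorem \ref{main}} & \textup{constant} & $\Ric\geqslant0$ & \textup{complete}\\
\hline
\end{tabular}
\end{table}
\end{rem}

The intrinsic version holds too, and three is exactly the largest dimension in which it does.

\begin{thm}\label{cod}
On a closed three-manifold with nonnegative Ricci curvature, every Codazzi tensor with constant trace is parallel. For each $n\geqslant4$ there is a closed $n$-manifold with positive Ricci curvature that carries a non-parallel trace-free Codazzi tensor.
\end{thm}

The same argument works in higher codimension. For nonnegative sectional curvature, the next statement is classical \cite{Erbacher,YI}.

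\begin{cor}\label{flat}
Let $M^3$ be a closed submanifold of a space form, with parallel mean curvature vector and flat normal bundle. If $\Ric\geqslant0$, then the second fundamental form is parallel.
\end{cor}

Finally, we weaken the hypothesis to a sign condition on the scalar curvature $R_M$. De Almeida and Brito \cite{AB} proved that a closed hypersurface of $\mathbb{S}^4$ with constant mean curvature and constant $R_M\geqslant0$ is isoparametric. When the principal curvatures are distinct, $R_M$ need not be assumed constant.

\begin{thm}\label{scal}
Let $M^3$ be a closed hypersurface of $\mathbb{S}^4$ with constant mean curvature and $R_M\geqslant0$. If its principal curvatures are distinct at every point, then it is one of Cartan's isoparametric hypersurfaces.
\end{thm}

\begin{rem}
For a minimal hypersurface of $\mathbb{S}^4$ we have $R_M=6-S$, where $S$ is the squared norm of the second fundamental form. The pinching problem initiated in \cite{PT} asks, in its optimal form, whether $3\leqslant S\leqslant6$ forces $S$ to be constant. Theorem \ref{scal} confirms this when the principal curvatures are distinct. We do not settle it when they meet.
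\end{rem}

\section{Preliminaries}\label{pre}

Let $h$ be a trace-free Codazzi tensor on a Riemannian manifold $(M^n,g)$, and let $\{e_1,\ldots,e_n\}$ be a local orthonormal frame. We write
\[
h_{ijk}=\nabla_kh_{ij},\qquad h_{ijkl}=\nabla_l\nabla_kh_{ij},
\]
and use subscripts for covariant derivatives of functions. Both $h_{ijk}$ and $h_{ijkl}$ are symmetric in $i,j,k$, and their traces over any two of these indices vanish. Our sign convention is that $K_{ij}=R_{ijij}$ is the sectional curvature of the plane spanned by $e_i$ and $e_j$. The Ricci formula reads
\[
h_{ijkl}-h_{ijlk}=\sum_mh_{im}R_{mjkl}+\sum_mh_{mj}R_{mikl}.
\]

At the point under consideration we choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$. Taking $(k,l)=(i,j)$ above, we get
\begin{equation}\label{comm}
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)K_{ij}.
\end{equation}
Since $\sum_jh_{jjii}=0$, summing over $j$ gives
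\begin{equation}\label{lap}
\sum_jh_{iijj}=\sum_j(\lambda_i-\lambda_j)K_{ij}.
\end{equation}

Following \cite{PT,GTYZ}, set
\[
S=\tr h^2,\qquad f_3=\tr h^3,\qquad f_4=\tr h^4,
\]
\[
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2.
\]
These are smooth functions on $M$, being complete contractions of $h$ and $\nabla h$. From \eqref{lap} we obtain the Simons formula
\begin{equation}\label{simons}
\frac12\Delta S=|\nabla h|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2K_{ij}.
\end{equation}
Regarding $h$ as an endomorphism of $TM$, we also introduce the vector fields
\begin{equation}\label{ZV}
Z=\frac13h(\nabla f_3)-\frac12h^2(\nabla S),\qquad V=\frac54\nabla f_4+3Z.
\end{equation}

For a two-sided hypersurface of $\mathbb{S}^{n+1}$ with principal curvatures $\kappa_i$ and constant mean curvature $H=\frac1n\sum_i\kappa_i$, we take $h$ to be the trace-free part of the second fundamental form. It is a Codazzi tensor with eigenvalues $\lambda_i=\kappa_i-H$, and the Gauss equation gives
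\begin{equation}\label{gauss}
K_{ij}=1+\kappa_i\kappa_j\quad(i\neq j),\qquad \Ric_{ii}=n-1+\kappa_i(nH-\kappa_i).
\end{equation}

For complete noncompact hypersurfaces we use one further result, due to Munteanu-Wang \cite{MW}. Another proof is given in \cite{CLS}.

\vspace{2mm}
\noindent
\textbf{Theorem (\cite{MW,CLS}).}
\textit{Let $M^3$ be a complete noncompact Riemannian manifold with $\Ric\geqslant0$ and $R_M\geqslant1$, and let $x\in M$. There is a constant $C$ such that $\Vol B_r(x)\leqslant Cr$ for all $r>0$.}

\section{Proofs of Theorems \ref{main} and \ref{cod}}

We begin with the two relations for $A$ and $B$, keeping the curvature arbitrary.

\begin{lem}\label{two}
Every trace-free Codazzi tensor satisfies
\begin{align}
\frac14\Delta f_4&=2A+B+\sum_{i<j}(\lambda_i-\lambda_j)^2(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)K_{ij},\label{rel1}\\
\dv Z&=2B-A-\frac14|\nabla S|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2\lambda_i\lambda_jK_{ij}.\label{rel2}
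\end{align}
\end{lem}

\begin{proof}
Differentiating $f_4$ twice gives
\[
\frac14\Delta f_4=\sum_{i,j}\lambda_i^3h_{iijj}+\sum_{i,j,k}(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)h_{ijk}^2.
\]
The second sum equals $2A+B$. By \eqref{lap}, the first equals $\sum_{i<j}(\lambda_i^3-\lambda_j^3)(\lambda_i-\lambda_j)K_{ij}$. This proves \eqref{rel1}.

The Codazzi equation implies $\dv h=0$ and $\dv h^2=\frac12\nabla S$. Hence
\[
\dv Z=\frac13\sum_i\lambda_i(f_3)_{ii}-\frac12\sum_k\lambda_k^2S_{kk}-\frac14|\nabla S|^2.
\]
The Hessians of $f_3$ and $S$ have diagonal entries
\[
\frac13(f_3)_{ii}=\sum_k\lambda_k^2h_{kkii}+2\sum_{j,k}\lambda_kh_{ijk}^2,\qquad
\frac12S_{kk}=\sum_i\lambda_ih_{iikk}+\sum_{i,j}h_{ijk}^2.
\]
Therefore
\[
\dv Z=2B-A-\frac14|\nabla S|^2+\sum_{i,k}\lambda_i\lambda_k^2(h_{kkii}-h_{iikk}).
\]
By \eqref{comm}, the last sum is
\[
\sum_{i,k}\lambda_i\lambda_k^2(\lambda_k-\lambda_i)K_{ik}=\sum_{i<k}\lambda_i\lambda_k(\lambda_k-\lambda_i)^2K_{ik},
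\]
and \eqref{rel2} follows.
\end{proof}

For the rest of this section, $n=3$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
P_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k).
\]

\begin{lem}\label{key}
Every trace-free Codazzi tensor on a three-manifold satisfies
\begin{equation}\label{bochner}
\dv V=\sum_iP_i^2\Ric_{ii}+A+8B+\frac32S|\nabla h|^2.
\end{equation}
\end{lem}

\begin{proof}
Add five times \eqref{rel1} to three times \eqref{rel2}. The result is
\begin{equation}\label{sum}
\dv V=7A+11B-\frac34|\nabla S|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2(5\lambda_i^2+8\lambda_i\lambda_j+5\lambda_j^2)K_{ij}.
\end{equation}
If $k$ is the third index, then $\lambda_k=-\lambda_i-\lambda_j$, so
\[
5\lambda_i^2+8\lambda_i\lambda_j+5\lambda_j^2=(2\lambda_i+\lambda_j)^2+(\lambda_i+2\lambda_j)^2=(\lambda_i-\lambda_k)^2+(\lambda_j-\lambda_k)^2.
\]
The coefficient of $K_{ij}$ in \eqref{sum} is thus $P_i^2+P_j^2$, and
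\[
\sum_{i<j}(P_i^2+P_j^2)K_{ij}=\sum_iP_i^2\sum_{j\neq i}K_{ij}=\sum_iP_i^2\Ric_{ii}.
\]

It remains to remove $|\nabla S|^2$. A trace-free symmetric $3\times3$ matrix $X$ satisfies $\tr X^4=\frac12(\tr X^2)^2$. Apply this to $X=h+t\nabla_kh$, compare the coefficients of $t^2$, and sum over $k$. This yields
\[
4A+2B=S|\nabla h|^2+\frac12|\nabla S|^2.
\]
Hence $\frac34|\nabla S|^2=6A+3B-\frac32S|\nabla h|^2$, and \eqref{sum} becomes \eqref{bochner}.
\end{proof}

\begin{lem}\label{pos}
Every trace-free Codazzi tensor on a three-manifold satisfies
\[
A+8B+\frac32S|\nabla h|^2\geqslant\frac13S|\nabla h|^2.
\]
\end{lem}

\begin{proof}
Because $h_{ijk}$ is totally symmetric,
\[
A+8B+\frac76S|\nabla h|^2=\frac13\sum_{i,j,k}c_{ijk}h_{ijk}^2,
\]
where
\[
c_{ijk}=\lambda_i^2+\lambda_j^2+\lambda_k^2+8(\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i)+\frac72S.
\]
We check that every $c_{ijk}$ is nonnegative. If the three indices are equal, this is clear. If they are distinct, then $\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i=-\frac12S$, so $c_{ijk}=\frac12S$. Finally, for $i\neq k$ we have $S=2(\lambda_i^2+\lambda_i\lambda_k+\lambda_k^2)$, and so
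\[
c_{iik}=17\lambda_i^2+23\lambda_i\lambda_k+8\lambda_k^2.
\]
This is nonnegative, since $23^2-4\cdot17\cdot8=-15$.
\end{proof}

Lemmas \ref{key} and \ref{pos} show that
\begin{equation}\label{ineq}
\dv V\geqslant\frac13S|\nabla h|^2\qquad\text{whenever }\Ric\geqslant0.
\end{equation}
We shall also use the following observation on a connected manifold:
\begin{equation}\label{par}
S|\nabla h|^2\equiv0\quad\Longrightarrow\quad\nabla h\equiv0.
\end{equation}
Indeed, the hypothesis gives $\nabla(S^2)=2S\nabla S\equiv0$, so $S$ is constant. Then either $h\equiv0$, or $S>0$ everywhere and $\nabla h\equiv0$.

\vspace{2mm}
\noindent
\textbf{\textit{Proof of Theorem \ref{cod}.}}
Subtracting a constant multiple of $g$, we may assume that the tensor is trace-free. Integrating \eqref{ineq} over the closed manifold gives $S|\nabla h|^2\equiv0$, and \eqref{par} proves the first assertion. The examples for $n\geqslant4$ are constructed in Proposition \ref{ex}.
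\hfill$\Box$

\vspace{2mm}
\noindent
\textbf{\textit{Proof of Theorem \ref{main}.}}
Passing to the universal cover, we may assume that $M$ is two-sided. We claim that $\nabla h\equiv0$. If $M$ is compact, this follows from Theorem \ref{cod}, so suppose that it is not.

By \eqref{gauss}, the condition $\Ric\geqslant0$ means $\kappa_i^2-3H\kappa_i\leqslant2$ for each $i$. Hence $S$ is bounded. At each point, two of the three principal curvatures, say $\kappa_1$ and $\kappa_2$, have a nonnegative product. Then $K_{12}\geqslant1$, and
\[
R_M=2(K_{12}+\Ric_{33})\geqslant2.
\]
The theorem quoted in Section \ref{pre} now gives $\Vol B_r(x)\leqslant Cr$.

Let $\eta$ be a Lipschitz function with $\eta=1$ on $B_r(x)$, $\eta=0$ outside $B_{2r}(x)$, $0\leqslant\eta\leqslant1$ and $|\nabla\eta|\leqslant1/r$. By \eqref{ZV}, the field $V$ is cubic in $h$ and linear in $\nabla h$, so $|V|\leqslant C_1S^{3/2}|\nabla h|$ for an absolute constant $C_1$. Multiply \eqref{ineq} by $\eta^2$ and integrate by parts:
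\[
\frac13\int_M\eta^2S|\nabla h|^2\leqslant2C_1\int_M\eta|\nabla\eta|S^{3/2}|\nabla h|
\leqslant\frac16\int_M\eta^2S|\nabla h|^2+6C_1^2\int_MS^2|\nabla\eta|^2.
\]
Consequently,
\[
\int_{B_r(x)}S|\nabla h|^2\leqslant\frac{36C_1^2\sup_M S^2}{r^2}\Vol B_{2r}(x),
\]
and the right side tends to $0$ as $r\to\infty$. The claim follows from \eqref{par}.

Thus the second fundamental form is parallel. A hypersurface of a sphere with this property lies in a round sphere or in a Clifford product \cite{Lawson,NS}, and by completeness $M$ covers it. A Clifford product in $\mathbb{S}^4$ has zero Ricci curvature along its circle factor, and a minimal round sphere is an equator. This gives the last assertion.
\hfill$\Box$

\vspace{2mm}
\noindent
\textbf{\textit{Proof of Corollary \ref{flat}.}}
Let $q$ be the codimension. On a simply connected open set $U$, the normal bundle has a parallel orthonormal frame, so the parallel unit normal fields $\xi$ on $U$ form a sphere $\mathbb{S}^{q-1}$. For each $\xi$, the shape operator in the direction $\xi$ is a Codazzi tensor with constant trace. Let $h_\xi$ be its trace-free part, and let $S_\xi$ and $V_\xi$ be the associated function and vector field.

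Two parallel orthonormal frames differ by a constant orthogonal matrix. Hence
\[
\overline V=\int_{\mathbb{S}^{q-1}}V_\xi\,d\xi
\]
is a globally defined vector field on $M$. By \eqref{ineq},
\[
\dv\overline V\geqslant\frac13\int_{\mathbb{S}^{q-1}}S_\xi|\nabla h_\xi|^2\,d\xi.
\]
Integration over $M$ shows that $S_\xi|\nabla h_\xi|^2$ vanishes on $U$ for every $\xi$. By \eqref{par}, every $h_\xi$ is parallel. Since the mean curvature vector is parallel as well, so is the second fundamental form.
\hfill$\Box$

\section{Proof of Theorem \ref{scal}}

Let $h$ be a trace-free Codazzi tensor on a three-manifold, with eigenvalues that are distinct at every point. Then $S>0$, the $\lambda_i$ are smooth, and the unit eigenvectors $e_i$ are locally smooth and determined up to sign. The vector field
\[
Y=\sum_k\big(\nabla_{e_k}e_k-(\dv e_k)e_k\big)
\]
is therefore globally defined. Up to a constant factor, it is dual to the $2$-form used in \cite{AB} for constant $S$. The weight $S^{1/3}$ in the next lemma is what allows $S$ to vary. It is analogous to the weight $|W^+|^{2/3}$ in Derdzi\'nski's work \cite{Der} on Einstein four-manifolds.

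\begin{lem}\label{weight}
Under these assumptions,
\begin{equation}\label{weighted}
\dv\big(S^{1/3}Y\big)=S^{1/3}R_M+\frac23S^{-2/3}\sum_l|\nabla\lambda_l|^2.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $h(e_a,e_b)=\lambda_a\delta_{ab}$ gives
\begin{equation}\label{conn}
e_c(\lambda_a)=h_{aac},\qquad
\langle\nabla_{e_c}e_a,e_b\rangle=\frac{h_{abc}}{\lambda_a-\lambda_b}\quad(a\neq b).
\end{equation}
For each $k$, let $i<j$ be the other two indices, and put
\[
\alpha_k=\lambda_i-\lambda_k,\qquad\beta_k=\lambda_j-\lambda_k,\qquad
u_k=\frac{h_{iik}}{\alpha_k},\qquad v_k=\frac{h_{jjk}}{\beta_k}.
\]
By \eqref{conn},
\[
\dv e_k=-(u_k+v_k),\qquad\langle Y,e_k\rangle=2(u_k+v_k),
\]
\[
\tr(\nabla e_k\circ\nabla e_k)=u_k^2+v_k^2+\frac{2h_{123}^2}{\alpha_k\beta_k}.
\]
Every vector field $X$ satisfies the standard identity
\[
\dv\big(\nabla_XX-(\dv X)X\big)=\Ric(X,X)+\tr(\nabla X\circ\nabla X)-(\dv X)^2.
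\]
Apply it to $e_1,e_2,e_3$ and add. Since $\sum_k(\alpha_k\beta_k)^{-1}=0$, the terms containing $h_{123}$ cancel, and
\[
\dv Y=R_M-2\sum_ku_kv_k.
\]

As $h$ is trace-free, we have $h_{kkk}=-h_{iik}-h_{jjk}$ and
\[
S_k=2(\alpha_k^2u_k+\beta_k^2v_k),\qquad\frac32S=\alpha_k^2-\alpha_k\beta_k+\beta_k^2.
\]
It follows that
\begin{align*}
\dv\big(S^{1/3}Y\big)-S^{1/3}R_M
&=\frac43S^{-2/3}\sum_k\Big((u_k+v_k)(\alpha_k^2u_k+\beta_k^2v_k)-\frac32Su_kv_k\Big)\\
&=\frac43S^{-2/3}\sum_k\big(\alpha_k^2u_k^2+\alpha_k\beta_ku_kv_k+\beta_k^2v_k^2\big).
\end{align*}
The $k$-th term of the last sum is
\[
h_{iik}^2+h_{iik}h_{jjk}+h_{jjk}^2=\frac12\sum_lh_{llk}^2=\frac12\sum_l\big(e_k(\lambda_l)\big)^2.
\]
This proves \eqref{weighted}.
\end{proof}

\noindent
\textbf{\textit{Proof of Theorem \ref{scal}.}}
After passing to a double cover if necessary, $M$ is two-sided. Integrating \eqref{weighted} gives
\[
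\int_MS^{1/3}R_M=-\frac23\int_MS^{-2/3}\sum_l|\nabla\lambda_l|^2.
\]
The left side is nonnegative, so each $\lambda_l$ is constant. Hence $M$ has three distinct constant principal curvatures. By Cartan's classification \cite{Cartan}, its image is a tube around the Veronese surface.
\hfill$\Box$

\section{Appendix}

Here we examine the hypotheses of Theorem \ref{cod}. Write $\Ric_k\geqslant0$ if, for all orthonormal vectors $e_0,\ldots,e_k$, the sectional curvatures of the planes $e_0\wedge e_1,\ldots,e_0\wedge e_k$ have a nonnegative sum. Define $\Ric_k>0$ in the same way. Thus $k=1$ refers to sectional curvature and $k=n-1$ to Ricci curvature, and the condition weakens as $k$ grows.

\begin{prop}\label{ex}
Let $p,q\geqslant1$. On $\mathbb{S}^p\times\mathbb{S}^q$ there are metrics, arbitrarily close in $C^\infty$ to the standard product metric, that carry a non-parallel trace-free Codazzi tensor. In particular, for every $n\geqslant4$ there is such a tensor on a closed $n$-manifold with $\Ric_{\lceil n/2\rceil+1}>0$, and hence with $\Ric>0$.
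\end{prop}

\begin{proof}
Let $g_0$ and $g_1$ be the unit metrics of $\mathbb{S}^p$ and $\mathbb{S}^q$. Let $z$ be a coordinate function on $\mathbb{S}^p$, so that $\nabla^2z=-zg_0$. For small $\varepsilon>0$ set
\[
h_0=(1-\varepsilon z^2)g_0+2\varepsilon\,dz\otimes dz.
\]
This is a Codazzi tensor on $\mathbb{S}^p$, because
\[
\nabla_k(h_0)_{ij}=-2\varepsilon z\,(z_k\delta_{ij}+z_i\delta_{jk}+z_j\delta_{ik}).
\]
Moreover, $h_0(\nabla z)=\lambda\nabla z$ and $\tr h_0=-q\mu$, where
\[
\lambda(z)=1+\varepsilon(2-3z^2),\qquad\mu(z)=-\frac{p+\varepsilon\big(2-(p+2)z^2\big)}{q}.
\]
For small $\varepsilon$ we have $\lambda>\mu$ on $[-1,1]$, so we may define
\[
b(z)=\exp\int_0^z\frac{\mu'(s)}{\lambda(s)-\mu(s)}\,ds,\qquad
g=g_0+b^2g_1,\qquad h=h_0+\mu b^2g_1.
\]
Then $h$ is trace-free with respect to $g$.

Let $X$ be tangent to $\mathbb{S}^p$, and let $U,W$ be tangent to $\mathbb{S}^q$. The formulas for the connection of a warped product give
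\begin{align*}
(\nabla_Xh)(U,W)&=X(\mu)\,g(U,W),\\
(\nabla_Uh)(X,W)&=(h_0-\mu g_0)(X,\nabla\log b)\,g(U,W).
\end{align*}
These agree, by the choice of $b$. The components of $\nabla h$ with one or three arguments tangent to $\mathbb{S}^q$ vanish, and those with none are the components of $\nabla h_0$. Hence $h$ is a Codazzi tensor. It is not parallel, since its eigenvalue $\mu$ is not constant. As $\varepsilon\to0$, the metric $g$ tends to $g_0+g_1$ in $C^\infty$.

Now let $n\geqslant4$, $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$. For the product metric, the Jacobi operator of a unit vector $(w_1,w_2)$, acting on its orthogonal complement, has eigenvalues $|w_1|^2$ ($p-1$ times), $|w_2|^2$ ($q-1$ times) and $0$ (once). At most $q$ of these vanish, and $q+1\leqslant n-1$. So the product metric has $\Ric_{q+1}>0$, and the same holds for $g$ when $\varepsilon$ is small.
\end{proof}

The Simons formula alone reaches $k\leqslant n/2$, a range that excludes the Ricci curvature of a three-manifold.

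\begin{prop}\label{half}
Let $M^n$ be closed, with $\Ric_k\geqslant0$ for some $k\leqslant n/2$. Then every Codazzi tensor with constant trace on $M$ is parallel.
\end{prop}

\begin{proof}
By \eqref{simons}, it suffices to show that the symmetric operator $L$ on $\mathbb{R}^n$ given by $(Lx)_i=\sum_{j\neq i}K_{ij}(x_i-x_j)$ is nonnegative. Suppose that $Lx=\nu x$ with $\nu<0$ and $x\neq0$. Then $\sum_jx_j=0$, and after scaling, $x_i=1=\max_j|x_j|$ for some $i$. The numbers $w_j=\frac12(1-x_j)$, $j\neq i$, lie in $[0,1]$ and have sum $n/2\geqslant k$.

Let $J$ index the $k$ smallest of the numbers $K_{ij}$, $j\neq i$, and let $t=\max_{j\in J}K_{ij}$. Then $t\geqslant0$, and
\[
\frac\nu2=\sum_{j\neq i}(K_{ij}-t)w_j+\frac{n}{2}t\geqslant\sum_{j\in J}(K_{ij}-t)+kt=\sum_{j\in J}K_{ij}\geqslant0.
\]
This is a contradiction.
\end{proof}

We conclude with a summary of what is sharp and what is left undecided.
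\begin{itemize}
\item In dimension three, Proposition \ref{ex} with $(p,q)=(1,2)$ gives non-parallel examples with $R_M>1$ and $\Ric\geqslant-\delta$ for any $\delta>0$. So the bound in Theorem \ref{cod} is optimal.
\item The Berger-Ebin theorem holds under $\Ric_k\geqslant0$ for $k\leqslant n/2$, and fails for $\lceil n/2\rceil<k\leqslant n-1$. The only remaining value is $k=(n+1)/2$ with $n$ odd. Theorem \ref{cod} decides it for $n=3$, and we do not decide it for $n\geqslant5$.
\item Theorem \ref{main} fails for $n=6$. Cartan's minimal hypersurface in $\mathbb{S}^7$ has principal curvatures $\sqrt3,0,-\sqrt3$, each of multiplicity two, so $\Ric\geqslant2$ by \eqref{gauss}. We do not decide the cases $n=4,5$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB}
S. C. de Almeida and F. G. B. Brito, \textit{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J., \textbf{61} (1990), 195-206.

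\bibitem{BE}
M. Berger and D. Ebin, \textit{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom., \textbf{3} (1969), 379-392.

\bibitem{Besse}
A. L. Besse, \textit{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Cartan}
\'E. Cartan, \textit{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z., \textbf{45} (1939), 335-367.

\bibitem{CLS}
O. Chodosh, C. Li and D. Stryker, \textit{Volume growth of 3-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc., \textbf{151} (2023), 4501-4511.

\bibitem{Der}
A. Derdzi\'nski, \textit{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math., \textbf{49} (1983), 405-433.

\bibitem{Ejiri}
N. Ejiri, \textit{Compact minimal submanifolds of a sphere with positive Ricci curvature}, J. Math. Soc. Japan, \textbf{31} (1979), 251-256.

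\bibitem{Erbacher}
J. Erbacher, \textit{Isometric immersions of constant mean curvature and triviality of the normal connection}, Nagoya Math. J., \textbf{45} (1972), 139-165.

\bibitem{GJL}
J. Q. Ge, K. Jia and F. G. Li, \textit{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126, 2026.

\bibitem{GTYZ}
J. Q. Ge, H. X. Tan, W. J. Yan and Y. H. Zhang, \textit{Chern conjecture on minimal Willmore hypersurfaces with constant scalar curvature}, arXiv:2512.08342, 2025.

\bibitem{GTYZ2}
J. Q. Ge, H. X. Tan, W. J. Yan and Y. H. Zhang, \textit{The second gap and rigidity in Chern's conjecture with constant cubic trace}, arXiv:2609.27661, 2026.

\bibitem{Guan}
S. L. Guan, \textit{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852, 2026.

\bibitem{HV}
T. Hasanis and T. Vlachos, \textit{Ricci curvature and minimal submanifolds}, Pacific J. Math., \textbf{197} (2001), 13-24.

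\bibitem{Lawson}
H. B. Lawson, \textit{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math., \textbf{89} (1969), 187-197.

\bibitem{Li}
H. Z. Li, \textit{A characterization of Clifford minimal hypersurfaces in $S^4$}, Proc. Amer. Math. Soc., \textbf{123} (1995), 3183-3187.

\bibitem{MW}
O. Munteanu and J. P. Wang, \textit{Geometry of three-dimensional manifolds with positive scalar curvature}, arXiv:2201.05595, 2022.

\bibitem{NS}
K. Nomizu and B. Smyth, \textit{A formula of Simons' type and hypersurfaces with constant mean curvature}, J. Differential Geom., \textbf{3} (1969), 367-377.

\bibitem{Otsuki}
T. Otsuki, \textit{Minimal hypersurfaces in a Riemannian manifold of constant curvature}, Amer. J. Math., \textbf{92} (1970), 145-173.

\bibitem{PT}
C. K. Peng and C. L. Terng, \textit{The scalar curvature of minimal hypersurfaces in spheres}, Math. Ann., \textbf{266} (1983), 105-113.

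\bibitem{Sim}
J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math., \textbf{88} (1968), 62-105.

\bibitem{YI}
K. Yano and S. Ishihara, \textit{Submanifolds with parallel mean curvature vector}, J. Differential Geom., \textbf{6} (1971), 95-118.

\end{thebibliography}
\end{document}
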